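\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\bG}{\mathbf G}
\newcommand{\bX}{\mathbf X}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{On the number of irrational pencils\\ on a compact K\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that a compact K\"ahler manifold of irregularity $q$ has at most $\exp(q^{o(1)})$ fibrations over curves of genus at least two. The bound does not depend on the dimension or on any other invariant. It gives a restriction on K\"ahler groups, and a bound $\exp(g^{o(1)})$ for the number of quotients of a complex curve of genus $g$ which are maximal among those of genus at least two defined over $\overline{\mathbb Q}$.
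\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety, with function field $R(X)$. The theorems of de Franchis and Severi, and their generalizations, say that $R(X)$ has finitely many subfields of general type. Guerra and Pirola \cite{GP} write $s(X)$ for the number of those of finite index, and call the estimation of $s(X)$ the refined Iitaka--Severi problem. We study the counting problem for subfields of transcendence degree one.

A \emph{pencil} on a connected compact K\"ahler manifold $X$ will be a surjective holomorphic map $X\to C$ with connected fibres, where $C$ is a curve of genus at least $2$, taken up to isomorphisms of $C$. We denote by $p(X)$ the number of pencils and by $q(X)=h^0(\Omega^1_X)$ the irregularity. If $X$ is projective, the pencils are the maximal subfields of $R(X)$ of transcendence degree one and of general type.

The known estimates mostly concern curves. For a curve of genus $g$, Kani \cite{Kani} bounded $s(X)$ by $\exp(O(g^2))$ and showed that no polynomial bound exists. Later bounds, for a fixed or a variable target \cite{NP,Ta1,Ta2}, are still at least exponential in $g$. They bound $p(X)$ in terms of the genus of a curve section of $X$. On the other hand the Castelnuovo--de Franchis theorem identifies the pencils with the maximal subspaces of $H^0(\Omega^1_X)$, of dimension at least $2$, on which the wedge product vanishes (see \cite{Cat}). So B\'ezout's theorem bounds $p(X)$ in terms of $q(X)$ alone. We know of no published bound which is subexponential in $q(X)$. We prove the following (see \ref{main}):
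\medskip

\noindent{\bf Theorem.}
{\em For every $\eps>0$ there is a constant $c_\eps$ such that every connected compact K\"ahler manifold satisfies}
$$p(X)\le \exp\big(c_\eps\, q(X)^{\eps}\big).$$

The pencils correspond to the positive-dimensional components of the first resonance variety of $\pi_1(X)$ \cite{Cat,DPS}. So this variety has at most $\exp(b_1^{o(1)})$ components for a K\"ahler group. For right-angled Artin groups the components are indexed by the maximal disconnected induced subgraphs \cite{PS}, and there may be exponentially many.

There is a relative form of the theorem (\ref{relative}), which has a consequence for curves (see \ref{curves}):
\medskip

\noindent{\bf Corollary.}
{\em Let $X$ be a complex curve of genus $g$ and $k\subset\bC$ an algebraically closed field. Among the subfields $R(C)\subset R(X)$, with $C$ of genus at least $2$ and defined over $k$, at most $\exp(c_\eps g^\eps)$ are maximal.}
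\medskip

The method needs the wedge product of $1$-forms, so it does not bound the whole of $s(X)$ for a curve. We also do not know whether $p(X)$ is bounded by a polynomial in $q(X)$.

The proof starts from the Hodge index theorem, which attaches to each pencil a point of a Euclidean sphere. It is enough to cover these points by few sets of a fixed small diameter (\ref{scales}). To do this we confine the $1$-forms of a pencil to smaller and smaller subspaces, called containers, each taken from a short list.

The containers come from the equation $\alpha\wedge\beta=0$. After removing a small part of the wedge product we get a bounded quadrilinear form. The equation makes this form large on the components of $\alpha$ and $\beta$, unless the point of the sphere is already located (\ref{end}). By substituting the form into itself many times, we show that one of the components correlates with a container from a short list (\ref{containers}). This would fail for an arbitrary bounded form. Two inequalities on the wedge product (\ref{hs} and \ref{spread}) make it work here.

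Several ideas come from elsewhere. Repeated substitution was suggested by the long chains of Kothari and Manohar \cite{KM} for locally correctable codes, and the search for a common direction among many solutions by \cite{Lovett,BKS}. Lemma \ref{net} is in the spirit of Aaronson's theorem on learning quantum states \cite{Aa}. The term container is that of \cite{BMS,ST}, and \ref{greedy} is a standard energy increment argument. The identity behind \ref{spread} is of the kind used for Higgs fields in \cite{Simpson}.

\section{Holomorphic one-forms}

In this section we collect the geometric facts that we need, and we reduce the theorem to a covering problem.

\subsection{Hodge index theorem}

Hermitian products are linear in the first variable. We write $\|A\|$ for the operator norm, $\|A\|_2$ for the Hilbert--Schmidt norm, $P_S$ for the orthogonal projection on $S$, and $xy^*$ for the operator $v\mapsto\ip vy x$.

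Let $(X,\omega)$ be compact K\"ahler of dimension $n\ge2$, and let $H\subset H^0(\Omega^1_X)$ be a subspace, of dimension $r\geq 2$. The form $(u,v)=\int uv\,\omega^{n-2}$ on $H^{1,1}(X,\bR)$ has signature $(1,h^{1,1}-1)$. A \emph{normalization} is a class $h$ with $(h,h)=1$ and $(h,\omega)>0$. Then $E=h^\perp$ is Euclidean for $e\cdot e'=-(e,e')$. We extend this product bilinearly to $E_\bC$. The formulas
$$\text{class of }\ i\,x\wedge\bar y=\ip xy\,h+B(xy^*),\qquad \tr(T(e)Z)=e\cdot B(Z)$$
define a Hermitian product on $H$ and linear maps $B:\End H\to E_\bC$ and $T:E_\bC\to\End H$, with $T(e)^*=T(\bar e)$.

For $y\ne0$ the class of $i\,y\wedge\bar y$ has square zero and positive product with $\omega$. So the Hermitian product is positive definite, and
$$\theta(y)=B(yy^*)/|y|^2$$
is a unit vector of $E$. Hence $\|T(e)\|\le|e|$ for $e$ real, and $|B(xy^*)|\le\sqrt2|x||y|$.

Put $T_\nu=T(e_\nu)$ for an orthonormal basis $e_\nu$ of $E$, and $\Omega=1-\sum T_\nu\otimes T_\nu$. Then
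\begin{equation}\label{omega}
\begin{split}
\ip{\Omega(x\otimes y)}{x'\otimes y'}&=\ip x{x'}\ip y{y'}-B(xx'^*)\cdot B(yy'^*)\\
&=\int x\wedge y\wedge\bar x'\wedge\bar y'\wedge\omega^{n-2}.
\end{split}
\end{equation}
Thus $\Omega\ge0$ and $\Omega F=-\Omega$, where $F(x\otimes y)=y\otimes x$. The seminorm $[z]=\ip{\Omega z}z^{1/2}$ satisfies
\begin{equation}\label{wedge}
[x\otimes y]^2=\tfrac12|x|^2|y|^2|\theta(x)-\theta(y)|^2,\qquad
[x\otimes y]=|B(xy^*)|\ \text{ if }x\perp y.
\end{equation}
For a unit vector $e\in E$ we have another seminorm,
$$|y|_e=|y|\,|\theta(y)-e|=\ip{2(1-T(e))y}y^{1/2}.$$
Let $H_e$ be its kernel. We call $e$ \emph{special} if $\dim H_e\ge2$, and we denote by $\cP$ the set of special points. If $\alpha,\beta\in H_e$ are orthonormal then $B(\alpha\beta^*)=0$, so by (\ref{omega})
\begin{equation}\label{linear}
[x\otimes\beta+\alpha\otimes y]^2=\tfrac12(|x|_e^2+|y|_e^2).
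\end{equation}

Two forms pulled back by one pencil have wedge product zero. Two nonzero forms pulled back by different pencils do not. So by (\ref{wedge}), \emph{the number of pencils which have two independent forms in $H$ is at most $\#\cP$}.

\subsection{Two inequalities}

\begin{lemma}\label{hs}
Let $V,V'\subset H$ be subspaces and $\Omega'$ the compression of $\Omega$ to $V\otimes V'$. Then $\|\Omega'\|_2^2\le8\dim V\dim V'$.
\end{lemma}
\begin{proof}
In a unitary frame at a point, the integrand of $[z]^2$ is a positive multiple of the sum of the squared moduli of the coefficients of the $2$-form defined by $z$. Each coefficient is a bilinear form of rank at most $2$. So $\Omega'=\int zz^*\,d\mu(z)$, for a positive measure $\mu$ on the tensors of rank at most $2$ in $V\otimes V'$. For these (\ref{wedge}) gives $[z]^2\le4|z|^2$. Hence $\|\Omega'\|_2^2=\int[z]^2d\mu\le4\tr\Omega'$, and $\tr\Omega'\le2\dim V\dim V'$ by (\ref{wedge}).
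\end{proof}

\begin{lemma}\label{spread}
Let $0<\sigma\le1$, and let $A:\bC^p\to H$ satisfy $\|A\|_2\le1$ and $\|A\|\le\sigma^4/10$. Then the map $Y\mapsto B(YA^*)$, and its adjoint $e\mapsto T(e)A$, have at most $36\sigma^{-4}$ singular values $\ge\sigma$.
\end{lemma}
\begin{proof}
Let $Y_1,\dots,Y_k$ be orthonormal singular vectors, with singular values $\sigma_j\ge\sigma$. We have $Y_j=T(e_j)A/\sigma_j$ for unit vectors $e_j\in E_\bC$. So $\zeta=\sum Y_j^*Y_j\le2k\sigma^{-2}A^*A$, and $\|\zeta\|_2\le k\sigma^2/5$.

Put $\{Z,Z'\}=\tr Z\tr Z'-B(Z)\cdot B(Z')$. By (\ref{omega}) we have the rule $\{xx'^*,yy'^*\}=-\{xy'^*,yx'^*\}$. Let $a_f$ and $y_{jf}$ be the columns of $A$ and $Y_j$, and put $Z_{fg}=\sum_jy_{jf}y_{jg}^*$. The rule gives
$$\sum_{f,g}\{Z_{fg},Z_{gf}\}=-\sum_{j,l}\{Y_jY_l^*,Y_lY_j^*\}\ge-k.$$
Since $\sum|\tr Z_{fg}|^2=\|\zeta\|_2^2$, this means $\sum|B(Z_{fg})|^2\le\|\zeta\|_2^2+k$. The rule also gives
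$$\sum_j\sigma_j^2=\sum_j|\ip{Y_j}A|^2+\sum_{f,g}\{Z_{fg},a_ga_f^*\}.$$
By Cauchy--Schwarz,
$$k\sigma^2\le1+\sqrt3\,(2\|\zeta\|_2^2+k)^{1/2}\le3\sqrt k+k\sigma^2/2.\qedhere$$
\end{proof}

\subsection{Change of scale}

We say that a subspace $L\subset H$ is \emph{$\rho$-close} to $e$ if $|y|_e\le\rho|y|$ on $L$.

\begin{lemma}\label{sum}
Let $e_1,e_2$ be unit vectors at distance $d>0$, and let $L_i$ be $d/20$-close to $e_i$. Then there is a subspace of dimension $\dim L_1+\dim L_2-1$ which is $8d$-close to $e_1$.
\end{lemma}
\begin{proof}
Suppose that there are orthonormal pairs $\alpha_i,\beta_i\in L_i$ such that $x=\alpha_2-\alpha_1$ and $y=\beta_2-\beta_1$ have norm at most $1/5$. By (\ref{wedge}),
$$[x\otimes y]\le(|x||y|_{e_1}+|y||x|_{e_1})/\sqrt2<d/2.$$
Now expand $x\otimes y$. We have $[\alpha_i\otimes\beta_i]\le\sqrt2d/20$. The tensors $\alpha_1\otimes\beta_2$ and $\alpha_2\otimes\beta_1$ have seminorm at least $0.9d/\sqrt2$, and their product under $\Omega$ is $B(\alpha_1\beta_1^*)\cdot B(\beta_2\alpha_2^*)$, of modulus at most $d^2/200$. So $[x\otimes y]\ge(\sqrt{0.8}-\sqrt2/10)d>d/2$, a contradiction.

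Therefore all principal angles between $L_1$ and $L_2$, except possibly the first, have cosine at most $49/50$. For $y_1\in L_1$ and $y_2$ in a suitable hyperplane of $L_2$ we get $|y_1|^2+|y_2|^2\le50|y_1+y_2|^2$. Then
$$|y_1+y_2|_{e_1}\le d(|y_1|+21|y_2|)/20\le8d|y_1+y_2|.\qedhere$$
\end{proof}

\begin{proposition}\label{scales}
Suppose that, for every normalization, $\cP$ is a union of $b$ sets of diameter at most $1/2000$. Then $\#\cP\le(20rb)^{1+\log_2r}$.
\end{proposition}
\begin{proof}
Fix $h$. We first show that a subset $Z\subset\cP$ of diameter $\rho>0$ is a union of $b$ sets of diameter at most $\rho/1000$. Take $e\in Z$ and the normalization
$$h'=(h+e)/2\rho+\rho(h-e)/2.$$
Two points $v,w\in Z$ correspond for $h'$ to points at squared distance $|v-w|^2/\big((h+v,h')(h+w,h')\big)$. Since $(h+v,h')\le2\rho$ on $Z$, the assertion follows.

Next we show by induction on $j$ that, if $Z\subset\cP$ is finite with $n\ge(20rb)^j$ points, some subspace of dimension $>2^j$ is $(8\diam Z)$-close to a point of $Z$. This implies the statement. For $j=0$ take $H_e$.

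Let $j\ge1$ and $Z_0=Z$. Given $Z_i$, with at least $n/2$ points and diameter $\rho_i$, choose $Z'\subset Z_i$ with at least $n/2b$ points and diameter at most $\rho_i/1000$. Let $Z_{i+1}$ consist of the points of $Z_i$ within $\rho_i/4$ of a fixed point of $Z'$. Suppose that $Z_i\setminus Z_{i+1}$ has at least $n/20r$ points. Then it contains a set $Z''$ with at least $n/20rb$ points and diameter at most $\rho_i/1000$. The distance from $Z'$ to $Z''$ is at least $\rho_i/5$, and we conclude by induction and \ref{sum}.

If this never happens for $i<10r$, take $e\in Z_{10r}$. For $i<r$ there is $e_i\in Z_{10i}$ with $\rho_{10i}/2\le|e-e_i|\le\rho_{10i}$. Since $\rho_{i+1}\le\rho_i/2$, we have $|e-e_{i+1}|\le|e-e_i|/512$. Starting from $H_e$, we apply \ref{sum} with $H_{e_{r-1}},\dots,H_{e_0}$ in turn. The dimension grows each time, so it exceeds $r$, which is absurd.
\end{proof}

\section{Covering estimates}

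This section does not involve $X$. The notation $u\lesssim v$ means $u\le cv$ for a constant $c$, also for positive operators.

\subsection{Nets and sampling}

We use three standard results. Here the $g_j$ are independent standard Gaussian variables.
\begin{itemize}
\item If $N$ points of $\bR^k$ have mutual distances at least $\gamma$, then $\gamma\sqrt{\log N}\lesssim\bE\max_x\sum g_jx_j$, the maximum being over these points (Sudakov, see \cite[Ch.~3]{LT}).
\item For Hermitian $n\times n$ matrices, $\bE\|\sum g_jA_j\|\lesssim(\|\sum A_j^2\|\log2n)^{1/2}$ \cite{Tropp}.
\item The average of $k$ independent copies of a random orthogonal projection of $\bC^n$ is within $\gamma$ of its mean in operator norm, except with probability at most $2n\exp(-k\gamma^2/8)$ \cite{Tropp}.
\end{itemize}

For an operator $\bG$ on $V\otimes\cH$ and $\psi\in\cH$, define $\bG(\psi)\in\End V$ by $\ip{\bG(\psi)x}y=\ip{\bG(x\otimes\psi)}{y\otimes\psi}$.

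\begin{lemma}\label{net}
Let $0\le\bG\le1$ and $0<\gamma<1$. Any set of operators $\bG(\psi)$, with $|\psi|=1$ and $\tr\bG(\psi)\le n$, contains a $\gamma\sqrt n$-net for $\|\cdot\|_2$ of cardinality $N$, where $\log N\lesssim\gamma^{-4}\log(2\dim\cH)$.
\end{lemma}
\begin{proof}
Write $\bG=\sum E_j\otimes G_j$, with $E_j$ an orthonormal basis of Hermitian operators on $V$, and put $D=\sum G_j^2$. Then $\ip{D\psi}\psi=\tr\bG^2(\psi)\le n$. Let $\Pi$ be the spectral projection of $D$ for $[0,100n/\gamma^2]$. We have $|(1-\Pi)\psi|\le\gamma/10$ and $\sum|G_j\Pi\psi|^2\le\sum|G_j\psi|^2\le n$. So $\|\bG(\psi)-\bG(\Pi\psi)\|_2\le\gamma\sqrt n/5$. Take a maximal $\gamma\sqrt n$-separated subset, and apply Sudakov's inequality to the corresponding $\bG(\Pi\psi)$:
$$\gamma\sqrt{n\log N}\lesssim\bE\Big\|\sum g_j\Pi G_j\Pi\Big\|\lesssim\gamma^{-1}\sqrt{n\log(2\dim\cH)}.\qedhere$$
\end{proof}

\begin{lemma}\label{minimax}
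Let $G$ be Hermitian on $V$, with $\dim V\le r$, let $\cS$ be a finite family of subspaces, and let $k$ be a positive integer. Suppose that for every $\rho\ge0$ with $\tr\rho=1$, $\|\rho\|\le1/k$ and $\tr(\rho G)\ge t$ there is $S\in\cS$ with $\tr(\rho P_S)\ge\delta^2$. Then there is a sum $S$ of $O(\delta^{-4}\log r)$ members of $\cS$ such that the compression of $G$ to $S^\perp$ has fewer than $k$ eigenvalues $\ge t$.
\end{lemma}
\begin{proof}
These $\rho$ form a compact convex set. By the minimax theorem there is a convex combination $\bar P$ of the $P_S$ with $\tr(\rho\bar P)\ge\delta^2$ for all of them. By sampling, $\bar P$ is within $\delta^2/2$ of an average of $O(\delta^{-4}\log r)$ projections. Let $S$ be the sum of their images. No such $\rho$ is supported in $S^\perp$, while $k$ eigenvectors as in the statement would give one.
\end{proof}

\subsection{Formulas}\label{formulas}

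From now on we fix $0<\eps<1$, we take $r$ large, and we put
$$\lambda=\lceil r^\eps\rceil,\qquad K=\lambda^3.$$
Constants may depend on $\eps$ and on the other fixed parameters, but not on $r$.

Let $\dim V\le r$, and let $U$ be a Hermitian operator on $V\otimes V$ which commutes with $F$. Define a linear map $M:\End V\to\End V$ by $\ip{M(yz^*)w}x=\ip{U(w\otimes y)}{x\otimes z}$. We assume
\begin{equation}\label{bounds}
\|U\|\lesssim\lambda,\qquad\|M(yz^*)\|\le|y||z|.
\end{equation}
A \emph{matrix} is a linear map $\bC^p\to V$, where $p\le r$ is fixed. It has \emph{level} $a$ if $\|A\|_2\le1$ and $\|A\|^2\le K^{-a}$. For four matrices we put
$$s(W,Y;A,Z)=\ip{M(YZ^*)W}A=\sum_{f,g}\ip{U(w_f\otimes y_g)}{a_f\otimes z_g}.$$
We have $s(W,Y;A,Z)=s(Y,W;Z,A)=\overline{s(A,Z;W,Y)}$, and $\|M(YZ^*)\|\le\|Y\|_2\|Z\|_2$.

The covariance of a random matrix is an operator on $V\otimes\bC^p$. Two estimates follow by expanding in columns, when $\|Z\|_2\le1$:
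\begin{itemize}
\item[(A)] If $y$ has mean zero and covariance $\Sigma\otimes1$, then
$\bE|M(yZ^*)w|^2\lesssim\lambda^2\|Z\|^2\tr\Sigma\,|w|^2$.
\item[(B)] The linear map $w\otimes y\mapsto M(yZ^*)w$ has norm $\lesssim\lambda$.
\end{itemize}
For (A) it suffices to take $\Sigma=vv^*$, and then the left side is $|(1\otimes Z^*)U(w\otimes v)|^2$.

Let $\kappa$ be a fixed negative power of $r$, with $\kappa^2\ge1/K$, and fix an integer $t\geq 1$ with $\kappa^{2t}\le1/r$. An operator $L$ has \emph{size} $n$ if $\|L\|\lesssim1$ and $L=L'+L''$, with $\|L'\|\lesssim\kappa$ and $\|L''\|_2^2\lesssim n$.

\begin{definition}\em
A \emph{formula} of type $(a,b)$ and depth $0$ is a matrix of level $a$. It is called a leaf, and it is its own value. A formula of type $(a,b)$ and depth $j+1$ consists of two formulas of depth $j$, of types $(a,b)$ and $(b,a)$ and with values $W$ and $Y$, a matrix $Z$ of level $b$, and three operators $R,R',R''$ on $V$ of norm at most $1$. We require that
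\begin{align*}
L_1&=R\,M(R'YZ^*)R''&&\text{has size }K^{a+1},\\
L_2&:y\mapsto R\,M(R'yZ^*)R''W&&\text{has size }K^2.
\end{align*}
Its value is $L_1W$, which has level $a$. The \emph{shape} of a formula is the list of all the operators $R,R',R''$ occurring in it.
\end{definition}

\begin{proposition}\label{shape}
Fix a type $(a,b)$ and a shape of depth $t$. There are a space $\cH$, with $\log\dim\cH\lesssim K^4\log r$, and an operator $0\le\bG\le1$ on $V\otimes\cH$, with the following property. For every formula of this type and shape, with value $\hat A$, there is a unit vector $\psi$ such that $G=\bG(\psi)$ satisfies
\begin{enumerate}
\item $\tr G\lesssim K^{a+2}$;
\item $G\lesssim L_1L_1^*+K^{-1}RR^*$, where $L_1$ and $R$ belong to the last step;
\item $|\ip{\hat A}A|^2\lesssim\tr(GAA^*)$ for every matrix $A$.
\end{enumerate}
\end{proposition}
\begin{proof}
We treat all the leaves and all the matrices $Z$ as separate variables. Following the arguments $W$ down to a leaf $W_0$, we write the value as $\Xi W_0$. The operator $\Xi$ is linear in each of the other leaves and antilinear in each $Z$. Put $\ell=K^4$ and $\tau=2/\ell$.

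\emph{Step 1: noise on the leaves.} Add to each leaf an independent random matrix, of mean zero and covariance $\tau\cdot 1$. By multilinearity each subformula has its original value as mean. We claim that the covariance of a subformula of type $(a,b)$ and depth $j$ is at most $\Gamma+\Sigma\otimes1+\beta\cdot1$, where $\Gamma,\Sigma\ge0$ and
\begin{equation}\label{cov}
\tr\Gamma\lesssim\tau K^2,\qquad\|\Sigma\|\lesssim\tau,\qquad\tr\Sigma\lesssim\tau K^{a+1},\qquad\beta\lesssim\tau\kappa^{2j},
\end{equation}
and likewise for type $(b,a)$. This is clear for $j=0$. For the inductive step let $w,y$ be the fluctuations of $W,Y$, and put $M_y=RM(R'yZ^*)R''$. The new fluctuation is
$$L_1w+L_2y+M_yw.$$
The three terms are uncorrelated, and their covariances are additive and monotone in each of the covariances of $w$ and $y$. So we may treat the parts in (\ref{cov}) separately. If $y$ has covariance $\Gamma_Y+\Sigma_Y\otimes1$, then (\ref{bounds}) and (A) give
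\begin{equation}\label{good}
\bE|M_yv|^2\lesssim(\tau K^2+\lambda^2K^{-b}\tau K^{b+1})|v|^2\lesssim\tau K^2|v|^2.
\end{equation}

In $L_1w$ the parts $\Gamma_W$ and $\Sigma_W$ keep their form. The scalar part gives $\beta L_1L_1^*\lesssim\beta\kappa^2+\beta L_1''L_1''^*$, and the last term goes into $\Sigma$.

In $L_2y$ the parts $\Gamma_Y$ and $\Sigma_Y$ go into $\Gamma$, by (\ref{good}). The scalar part gives $\beta L_2L_2^*\lesssim\beta\kappa^2+\beta L_2''L_2''^*$, and the last term goes into $\Gamma$.

In $M_yw$ the contributions which involve a scalar part have norm $\lesssim\lambda^2\tau K^2\cdot\tau\kappa^{2j}\lesssim\tau\kappa^{2j+2}$, by (B). For the others, $y$ is as in (\ref{good}). Then $\Gamma_W$ contributes to $\Gamma$, and $\Sigma_W$ contributes $\bE M_y\Sigma_WM_y^*$ to $\Sigma$. The traces are bounded by (\ref{good}) and the norm by (B). This proves the claim.

Put $G_1=\bE\,\Xi\Xi^*$. The noise on $W_0$ alone contributes $\tau G_1\otimes1$ to the covariance of the value. Taking traces in (\ref{cov}), we get
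$$\tr G_1\lesssim K^2+K^{a+1}+\kappa^{2t}r\lesssim K^{a+2}.$$
Moreover (B) and (\ref{cov}) give $\bE M_yM_y^*\lesssim K^{-1}RR^*$. By induction on the depth $\|G_1\|\lesssim1$, and hence $G_1\lesssim L_1L_1^*+K^{-1}RR^*$.

\emph{Step 2: noise on the matrices $Z$.} Add the same noise to each $Z$ instead. At each step the noise on $Z$ contributes at most $\tau\|U\|^2\,\bE\|W\|_2^2\,\bE\|Y\|_2^2$ to the second moment. So now $\bE\|\Xi W_0\|_2^2\lesssim1$.

\emph{Step 3: the operator.} For a variable with value $v$ consider the unit vector
$$\phi=2^{-1/2}\big(1,\sqrt{1-\|v\|_2^2},\,v\big)\in\bC^2\oplus(V\otimes\bC^p).$$
Let $f_0$ be the first basis vector, and $f_1,f_2,\dots$ an orthonormal basis of $V\otimes\bC^p$. On the $\ell$-th tensor power, let $\hat v_j$ be the average of the operator $2f_0f_j^*$ over the $\ell$ factors. The expectations of $\hat v_j$, $\hat v_j\hat v_k^*$ and $\hat v_k^*\hat v_j$ in $\phi^{\otimes\ell}$ are respectively
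\begin{equation}\label{moments}
v_j,\qquad(1-1/\ell)v_j\bar v_k+\tau\delta_{jk},\qquad(1+1/\ell)v_j\bar v_k.
\end{equation}
Let $\cH$ and $\psi$ be the tensor products of these spaces and vectors over the variables of $\Xi$. Define $\bX$ on $V\otimes\cH$ by replacing $v_j$ by $\hat v_j$, and $\bar v_j$ by $\hat v_j^*$, in $\Xi$. It depends only on the shape. We have $\bX(\psi)=\Xi$. Comparing the Gram matrices (\ref{moments}) with the second moments in Steps 1 and 2, one variable at a time, we get
$$(\bX\bX^*)(\psi)\lesssim G_1,\qquad\|\bX(W_0\otimes\psi)\|_2\lesssim1.$$
Put $\bG=\bX(1+\bX^*\bX)^{-1}\bX^*$. Then $0\le\bG\le1$ and $\bG\le\bX\bX^*$, which gives 1 and 2. By Cauchy--Schwarz, $|\ip{\bX w}u|^2\le\ip{\bG u}u(|w|^2+|\bX w|^2)$. With $w=W_0\otimes\psi$ and $u=A\otimes\psi$ this gives 3.
\end{proof}

\section{Containers}

We construct from the wedge product an operator $U$ as in \S\ref{formulas}. We then show that, when its quadrilinear form is large, one of the arguments correlates with a subspace from a short list.

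\subsection{Truncation}\label{trunc}

Let $V=V_0\oplus\dots\oplus V_m\subset H$ be an orthogonal sum, with $m$ bounded. Put $r_i=\dim V_i$ and $P_i=P_{V_i}$. We assume
$$r_0\le2,\qquad r_i\ge\lambda^3\quad(i\ge1).$$
In this section $T$ and $\Omega$ are compressed to $V$ and $V\otimes V$. A matrix is \emph{homogeneous} if its image lies in one $V_i$, called its block.

Apply \ref{spread} to $P_i/\sqrt{r_i}$ for $i\ge1$, with $\sigma=\lambda^{-1/4}$. Let $E_1\subset E$ be spanned by the real and imaginary parts of the singular vectors with singular value $\geq\sigma$, and let $E_2=E_1^\perp$. Then
\begin{equation}\label{E1}
\dim E_1\lesssim\lambda,\qquad\|P_iT(e)\|_2^2\le\lambda^{-1/2}r_i|e|^2\quad(e\in E_{2,\bC},\ i\ge1).
\end{equation}
Write accordingly $B=B_1+B_2$, $\theta=\theta_1+\theta_2$ and $\sum T_\nu\otimes T_\nu=J_1+J_2$. Put
$$\Omega_1=(1-F)(1-J_1),\qquad U_0=\Omega_1-\Omega.$$
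Since $FU_0=-U_0$, we have $U_0=J_2-F(1-J_1)=1-J_1-FJ_2$. For the form $s_0$ attached to $U_0$ this gives two expressions, the second for vectors:
\begin{align}
s_0(W,Y;A,Z)&=B_2(WA^*)\cdot B_2(YZ^*)-\ip{\Psi(YZ^*)W}A,\label{s1}\\
s_0(w,y;x,z)&=\ip wx\ip yz-B_1(wx^*)\cdot B_1(yz^*)-B_2(wz^*)\cdot B_2(yx^*).\label{s2}
\end{align}
Here $\Psi(Z)=Z-\sum_{e_\nu\in E_1}T_\nu ZT_\nu$, a sum of $O(\lambda)$ terms.

Next let $\Omega_{ij}$ be the compression of $\Omega$ to $V_i\otimes V_j$. By \ref{hs} it has at most $8r_ir_j/\lambda^2$ eigenvalues $>\lambda$. Let $\Pi_n$ be the projection on the span of the images under $\Omega^{1/2}$ of the corresponding eigenvectors, for all $i,j$ with $r_ir_j\le n$. Its rank is $\lesssim n/\lambda^2$. For $z\in V_i\otimes V_j$ and $z'\in V_k\otimes V_l$ put
$$\ip{Nz}{z'}=\ip{\Pi_n\Omega^{1/2}z}{\Omega^{1/2}z'},\qquad n=\max(r_ir_j,r_kr_l).$$
The operator $N$ is Hermitian and commutes with $F$, and
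\begin{equation}\label{light}
\ip{(U_0+N)z}{z'}=\ip{\Omega_1z}{z'}-\ip{(1-\Pi_n)\Omega^{1/2}z}{\Omega^{1/2}z'}.
\end{equation}
The last term is at most $\lambda|z||z'|$ in modulus, and also at most $[z][z']$. So
$$U=c_0(U_0+N)$$
satisfies (\ref{bounds}) for a suitable constant $c_0>0$. From now on $s$ and $M$ refer to this $U$.

Let $D\ge0$ be the part of $N$ which is diagonal with respect to the spaces $V_i\otimes V_j$. Write $D(\rho,\rho')=\tr(D(\rho\otimes\rho'))=\tr(\rho D_{\rho'})$. By Cauchy--Schwarz, the form $s_N$ attached to $N$ satisfies
\begin{equation}\label{dom}
\begin{split}
|s_N(W,Y;A,Z)|\lesssim{}&D(WW^*,YY^*)^{1/2}\|A\|_2\|Z\|_2\\
&+\|W\|_2\|Y\|_2\,D(AA^*,ZZ^*)^{1/2}.
\end{split}
\end{equation}
The first term may be omitted if the matrices are homogeneous and the product of the dimensions of the blocks is at least as large for $A,Z$ as for $W,Y$. Finally \ref{hs} and the bound on the rank of $\Pi_n$ give
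\begin{equation}\label{trace}
D(P_i,P_j)\lesssim r_ir_j/\lambda.
\end{equation}

\subsection{The induction}

A \emph{container} is a subspace $S=S_1\oplus\dots\oplus S_m$ with $S_i\subset V_i$. Its \emph{width} is $\max\dim S_i/r_i$. A \emph{quadruple of type $(a,b)$} consists of homogeneous matrices $W,A$ of level $a$ and $Y,Z$ of level $b$. We take $p=1$ if $a=b=0$, and $p=r$ otherwise.

\begin{proposition}\label{containers}
For all integers $a,b\ge0$ and every $d>0$ there is $u>0$ with the following property. For large $r$ there is a family $\cS$ of containers of width at most $r^d\lambda^{-1/2}$, with $\log\#\cS\le r^dK^{13}$, such that every quadruple of type $(a,b)$, not contained in $V_0$ and with $|s|\ge r^{-u}$, has a member $A'$ with $\|P_SA'\|_2>r^{-d}$ for some $S\in\cS$.
\end{proposition}

The statement is symmetric in $a,b$. It is trivial if $K^a\ge r^2$, since then $|s|\le rK^{-a}\le1/r$. We use descending lexicographic induction on $(\min(a,b),\max(a,b))$. So we assume the statement for
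$$(a+1,b),\qquad(a,b+1),\qquad(a+1,a+1),\qquad(b+1,b+1).$$
We may suppose $d\le\eps/10$. Apply these four cases with $d/10$ in place of $d$, and a common exponent $u'\le d/10$. Put
$$\delta=r^{-d/10},\qquad\kappa=r^{-u'/20},$$
so that $\lambda^{-1/2}\le\delta\le\kappa^{20}$. This fixes the depth $t$ of \S\ref{formulas}.

Let $S^*$ be the span of the eigenvectors of $\sum_{i\ge1}D_{P_i}/r_i$ with eigenvalue $>\lambda^{-1/2}$. This operator preserves the blocks. By (\ref{trace}), $S^*$ is a container of width $\lesssim\lambda^{-1/2}$. Let $\cS_0$ consist of $S^*$ and the four families given by induction, and let $\cS_0[n]$ be the set of sums of at most $n$ of its members.

\begin{lemma}\label{step}
Let $(c,c')$ be $(a,b)$ or $(b,a)$. Let $W$ have level $c$ and $Y,Z$ have level $c'$. Suppose that their projections on every member of $\cS_0[\delta^{-5}]$ have $\|\cdot\|_2\le\delta$. Then there is $S\in\cS_0[\delta^{-5}]$ such that, with $Q=1-P_S$, the operator $QM(QYZ^*)Q$ has size $K^{c+1}$ and the map $y\mapsto QM(QyZ^*)QW$ has size $K^2$.
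\end{lemma}
\begin{proof}
Let $A$ be a matrix with $r$ columns, of level $c+1$, with $\|P_SA\|_2\le\delta$ for all $S\in\cS_0$. Put $A_i=P_iA$ and $Y_j=P_jY$, adding zero columns to $Y$ if necessary. By induction $|s|\le\kappa^{20}$ on the quadruples
$$(A_i,A_i;A_i,A_i),\quad(A_i,Y_j;A_i,Y_j),\quad(A_i,A_j;A_i,A_j),\quad(A_i,A_j;A_j,A_i).$$
This holds also inside $V_0$, where $|s|\le2/K$. The term with $\Psi$ in (\ref{s1}) is $O(\lambda/K)$ on each of them. Since $D\ge0$, the first quadruple gives $|B_2(A_iA_i^*)|\lesssim\kappa^{10}$. The next two then give $D(A_iA_i^*,Y_jY_j^*)\lesssim\kappa^{10}$ and $D(A_iA_i^*,A_jA_j^*)\lesssim\kappa^{10}$. The last one, with (\ref{dom}), gives $|B_2(A_iA_j^*)|^2\lesssim\kappa^5$. So
$$|B_2(AA^*)|+D(AA^*,YY^*)=o(\kappa^2).$$
The same holds for $Z$, and for $W$ when $A$ has level $c'+1$.

We may therefore apply \ref{minimax}, with $\rho=AA^*$ and threshold $\kappa^2$, to the following operators:
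\begin{itemize}
\item with $k=K^{c+1}$: $D_{YY^*}$, $D_{ZZ^*}$, and $\pm T(e)$ for $e$ the real or imaginary part of $B_2(YZ^*)$ or $B_2(WZ^*)$;
\item with $k=K^{c'+1}$: $D_{WW^*}$.
\end{itemize}
Let $S$ be the sum of the resulting subspaces. There are subspaces $I,I'\subset QV$, with $\dim I\lesssim K^{c+1}$ and $\dim I'\lesssim K^{c'+1}$, such that the compressions of the first operators to $QV\ominus I$, and of $D_{WW^*}$ to $QV\ominus I'$, have norm at most $\kappa^2$.

Since $\delta\le\kappa$, we may replace $QY$ and $QW$ by $Y$ and $W$ in the statement. By (\ref{s1}) and (\ref{dom}), the compression of $M(YZ^*)$ to $QV\ominus I$ is $O(\kappa)$ in operator norm, apart from the term $\Psi(YZ^*)$, for which $\|\cdot\|_2^2\lesssim\lambda^2$. The rest of $QM(YZ^*)Q$ has rank at most $2\dim I$. This proves the first assertion.

Consider now $y\mapsto QM(QyZ^*)W$. By (A), its restriction to matrices with values in $I'$ has $\|\cdot\|_2^2\lesssim\lambda^2K^{-c'}\dim I'\lesssim K^2$. The same holds for the adjoint $x\mapsto QM(QxW^*)Z$ on matrices with values in $I$. Between the orthogonal complements, $s_N$ is $O(\kappa)$ by (\ref{dom}). It remains to show that the map defined by $s_0$ has size $K^2$.

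If $(a,b)\ne(0,0)$, one of $W,Z$ has operator norm at most $K^{-1/2}$. Then $y\mapsto\Psi(yZ^*)W$ has norm $\lesssim\lambda K^{-1/2}\le\kappa$, and $y\mapsto T(B_2(yZ^*))W$ has size $\kappa^{-4}$ by \ref{spread}. If $a=b=0$ we use (\ref{s2}). Its first two terms have rank $\lesssim\lambda$, and the last gives $QT(B_2(WZ^*))Q$, which has size $K$ by the choice of $S$.
\end{proof}

Put $\eta=r^{-u}$. Only finitely many powers of $\eta$ will occur, with exponents depending on $t$ and not on $u$. We choose $u$ so small that all of them exceed $\delta^{1/2}$. Call a matrix $A$ \emph{$k$-free} if
\begin{equation}\label{free}
\begin{split}
\|P_{S'}A\|_2&\le\delta\quad\text{for }S'\in\cS_0[\delta^{-5}],\\
\|P_{S'}A\|_2&\le\eta^k\quad\text{for }S'\in\cS_0[\delta^{-7}\eta^{-k}].
\end{split}
\end{equation}

\begin{lemma}\label{greedy}
Let $\|A\|_2\le1$ and $k\geq1$. To any container one can add a member of $\cS_0[\delta^{-7}\eta^{-4k}]$ and get a container $S$ such that $(1-P_S)A$ is $k$-free, and even satisfies (\ref{free}) with $P_{S+S'}$ in place of $P_{S'}$.
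\end{lemma}
\begin{proof}
If an inequality fails, replace $S$ by $S+S'$. This decreases $\|(1-P_S)A\|_2^2$ by at least $\delta^2$ or $\eta^{2k}$ respectively. So at most $\delta^{-7}+\delta^{-7}\eta^{-3k}$ members of $\cS_0$ are added.
\end{proof}

\begin{lemma}\label{build}
For all $j\ge0$ and $v\ge1$ there is $k=k(j,v)$ with the following property. Let $(W,Y;A,Z)$ be a $k$-free quadruple, of type $(a,b)$ or $(b,a)$, with $|s|\ge\eta^v$. Then there is a formula of the same type and of depth $j$, whose value satisfies $|\ip{\hat A}A|\ge\eta^k$. The operators in its shape are products of a bounded number of projections $P_i$ and $1-P_S$, with $S\in\cS_0[\delta^{-8}]$.

If $j\ge1$ its last step uses $Z$, and $R,R',R''$ are orthogonal projections with images in the blocks of $A,Y,W$ respectively.
\end{lemma}
\begin{proof}
For $j=0$ take $\hat A=A$. Assume the statement for $j$.

We first replace $Y$ by the value of a formula. Let $P$ be the projection on its block, and put $g=PM(AW^*)Z$. Then $g$ has the level of $Y$, and $s(W,y;A,Z)=\ip yg$ for $y=Py$. Put $k_1=k(j,2v+1)$, and let $k_2>k_1$ be arbitrary. Apply \ref{greedy} to $g$, with $4k_2$, to get $S$ and $g'=(1-P_S)g$. If $k$ is large enough then $|\ip Y{g'}|\ge\eta^v/2$, and so
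$$s(Z,A;g',W)=\|g'\|_2^2\ge\eta^{2v+1}.$$
By induction there is a formula of depth $j$ with value $Y'$ such that $|\ip{Y'}{g'}|\ge\eta^{k_1}$. By \ref{greedy} we enlarge $S$ to $S+S'$ so that $\hat Y=P(1-P_{S+S'})Y'$ is $k_2$-free. This is again the value of a formula of depth $j$. Since $\|P_{S+S'}g'\|_2\le\eta^{4k_2}$, we have
$$|s(W,\hat Y;A,Z)|=|\ip{Y'}{(1-P_{S+S'})g'}|\ge\eta^{k_1+1}.$$

This bound does not depend on $k_2$. So for $k_2$ and $k$ large enough we can replace $W$ in the same way, by the $1$-free value $\hat W$ of a formula of depth $j$. We get $|s(\hat W,\hat Y;A,Z)|\ge\eta^{k_3}$, with $k_3$ depending only on $j$ and $v$.

Take $Q$ from \ref{step} for $\hat W,\hat Y,Z$, and let $R,R',R''$ be the products of $Q$ with the projections on the blocks of $A,Y,W$. This defines a formula of depth $j+1$. Its value satisfies $\ip{\hat A}A=s(Q\hat W,Q\hat Y;QA,Z)$, which is within $3\delta$ of $s(\hat W,\hat Y;A,Z)$.
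\end{proof}

\begin{proof}[Proof of \ref{containers}]
We put in $\cS$ all of $\cS_0[\delta^{-8}]$. Consider a quadruple with $|s|\ge\eta$, not contained in $V_0$, whose projections on these containers all have norm at most $r^{-d}=\delta^{10}$. By the symmetries of $s$, possibly exchanging $a$ and $b$, we may assume that the product of the dimensions of the blocks is at least as large for $A,Z$ as for $W,Y$, and that the block of $A$ is $V_i$ with $i\ge1$.

Replace $Z$ by $(1-P_{S^*})Z$. The quadruple is then $k$-free for $k=k(t,2)$, and $|s|\ge\eta^2$. Take the formula of depth $t$ given by \ref{build}, and the operator $G$ given by \ref{shape}. By (\ref{s1}), (\ref{E1}), and (\ref{dom}) without its first term,
$$\|L_1\|_2^2\lesssim\lambda^{-1/2}r_i+\lambda^2+D(P_i,ZZ^*)\lesssim\lambda^{-1/2}r_i.$$
So $G$ is supported in $V_i$, and
$$\tr G\lesssim\min(K^{a+2},\lambda^{-1/2}r_i),\qquad\tr(GAA^*)\gtrsim\eta^{2k}.$$

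For each type, shape and $i$, apply \ref{net} with $\gamma=K^{-2}$ to the set of operators $G$ obtained in this way. The net has $\exp(O(K^{12}\log r))$ elements, and one of them, $G'$, satisfies $\|G-G'\|_2\lesssim K^{a/2-1}$. Since $\|AA^*\|_2\le K^{-a/2}$, we still have $\tr(G'AA^*)\gtrsim\eta^{2k}$. Let $S$ be the span of the eigenvectors of $G'$ with eigenvalue at least $\eta^{3k}$. It is a container of width $\lesssim\eta^{-3k}\lambda^{-1/2}$. Since $G'\le1$ we have $\|P_SA\|_2^2\gtrsim\eta^{2k}$, so $\|P_SA\|_2>r^{-d}$.

We add all these containers to $\cS$. The number of shapes is at most a fixed power of $\#\cS_0[\delta^{-8}]+m+1$. Hence $\log\#\cS\lesssim\delta^{-9}K^{13}$, and all widths are at most $\delta^{-9}\lambda^{-1/2}$.
\end{proof}

\begin{corollary}\label{strong}
Fix a constant $\eta>0$. For large $r$ there is a family of at most $\exp(K^{14})$ containers, of width at most $\lambda^{-1/4}$, with the following property. If four homogeneous vectors of norm at most $1$, not all in $V_0$, have $|s|\ge\eta$, then one of them has a projection of norm at least $\eta/8$ on one of the containers.
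\end{corollary}
\begin{proof}
Apply \ref{containers} with $a=b=0$ and $d=\eps/20$, and take the sums of at most $4r^{2d}$ members of $\cS$. Start from $S=0$. As long as the four projections on $S$ have norm less than $\eta/8$, the projections on $S^\perp$ have $|s|\ge\eta/2$. We can then add to $S$ a member of $\cS$ which decreases the sum of their squared norms by more than $r^{-2d}$. This happens at most $4r^{2d}$ times.
\end{proof}

\section{Counting pencils}

We now use the equation $\alpha\wedge\beta=0$. In the last subsection we prove the theorem and its corollaries.

\subsection{Locating a special point}

\begin{lemma}\label{end}
There is $\eta>0$, depending only on the bound for $m$, with the following property. Let $V$ be as in \S\ref{trunc}, let $e\in\cP$, and let $\alpha,\beta\in H_e$ be orthonormal and within $\eta$ of $\sum\alpha_i$ and $\sum\beta_i$, where $\alpha_i,\beta_i\in V_i$. Suppose that
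\begin{enumerate}
\item $|s(w,y;x,z)|\le\eta$ for $w,y,x,z$ among the $\alpha_i,\beta_i$, not all of index $0$;
\item $|B_1(xy^*)|\le\eta$ for $x,y$ among the $\alpha_i,\beta_i$, of different indices.
\end{enumerate}
Then $e$ is within $10^{-4}$ of $E_1$ or of $\theta(V_0\setminus0)$.
\end{lemma}
\begin{proof}
We write $o(1)$ for quantities which tend to $0$ with $\eta$, uniformly. Modulo symmetric tensors, on which $\Omega$ and $\Omega_1$ vanish, $(\sum\alpha_i)\otimes(\sum\beta_i)$ is the sum of the tensors
$$z_{jj}=\alpha_j\otimes\beta_j,\qquad z_{ij}=\alpha_i\otimes\beta_j-\beta_i\otimes\alpha_j.$$
Here each unordered pair is taken once, with $r_i\le r_j$. Order the pairs by decreasing $r_ir_j$, with the diagonal pairs first in case of equality. We show in this order that $[z_{ij}]=o(1)$.

Let $z$ be the sum of $z_{ij}$ and the later tensors. Since $[\alpha\otimes\beta]=0$, we have $[z]=o(1)$ by induction. This settles the last pair $(0,0)$. For the other pairs, (\ref{light}) holds with the same $n=r_ir_j$ for $z_{ij}$ and each term of $z$. So hypothesis 1 gives $\ip{\Omega_1z}{z_{ij}}=o(1)$. By hypothesis 2 the later terms of $z$ contribute $o(1)$. Hence $\ip{\Omega_1z_{ij}}{z_{ij}}=o(1)$.

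A change of $(\alpha,\beta)$ by $SU(2)$ preserves all these tensors modulo symmetric ones, and preserves the hypotheses up to a constant. So we may assume $\alpha_j\perp\beta_j$. If $i\ne j$ then $|B(\alpha_j\beta_j^*)|=[z_{jj}]=o(1)$. Expanding $\Omega_1$, and summing over the one or two terms $x\otimes y$ of $z_{ij}$, we get
$$\ip{\Omega_1z_{ij}}{z_{ij}}\ge\sum|x|^2|y|^2\big(1-\theta_1(x)\cdot\theta_1(y)\big)-o(1).$$
Now
$$2\big(1-\theta_1(x)\cdot\theta_1(y)\big)=|\theta_1(x)-\theta_1(y)|^2+|\theta_2(x)|^2+|\theta_2(y)|^2.$$
So $[z_{ij}]=o(1)$ by (\ref{wedge}). Moreover $|x||y||\theta_2(x)|=o(1)$ for each term, when $(i,j)\ne(0,0)$.

Up to $o(1)$ and symmetric tensors, $\alpha_i\otimes\beta+\alpha\otimes\beta_i$ is a bounded combination of the $z_{kl}$. So (\ref{linear}) gives $|\alpha_i|_e+|\beta_i|_e=o(1)$ for all $i$. Since $\alpha,\beta$ are orthonormal, one of the terms $x\otimes y$ has $|x||y|\gtrsim1$. Then $|\theta(x)-e|=o(1)$, and either $x\in V_0$ or $\theta_2(x)=o(1)$.
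\end{proof}

\begin{proposition}\label{cover}
For every normalization, $\cP$ is a union of $\exp(O(K^{14}))$ sets of diameter at most $1/2000$.
\end{proposition}
\begin{proof}
The set $\cP$ spans a space of dimension at most $r^2$, so we may assume $r$ large. Put $m=\lceil4/\eps\rceil$ and take $\eta$ from \ref{end}. Let $e\in\cP$, and let $\alpha,\beta\in H_e$ be orthonormal. We modify step by step an orthogonal decomposition
$$H=H_0\oplus\dots\oplus H_m,\qquad\dim H_i\lesssim\lambda^{3+i/4},$$
starting from $H_m=H$.

At each step we first move to $H_0$ every $H_i$ of dimension less than $\lambda^3$. For $i\ge1$ let $V_i=H_i$, omitting the zero spaces, and let $\alpha_i,\beta_i$ be the components of $\alpha,\beta$. In a fixed $\eta$-net of the unit ball of $H_0$ choose $\alpha_0,\beta_0$ within $\eta$ of the remaining components, and let $V_0$ be their span. If the hypotheses of \ref{end} hold, we stop.

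If hypothesis 1 fails, then \ref{strong} gives an index $i\ge1$ and a subspace $S\subset H_i$, of dimension at most $\lambda^{-1/4}\dim H_i$, on which $\alpha$ or $\beta$ has a projection of norm at least $\eta/8$.

If hypothesis 2 fails, say for $x\in V_i$ and $y\in V_j$ with $j<i$, choose $e'$ in a fixed $\frac12$-net of the unit sphere of $E_{1,\bC}$ so that $|\ip x{T(e')y}|\ge\eta/2$. Put $S=P_iT(e')V_j$. Then $\dim S\le\dim H_j$ and $|P_Sx|\ge\eta/8$.

In both cases we move $S$ from $H_i$ to $H_{i-1}$. The number $\sum i(|\alpha_i|^2+|\beta_i|^2)$, which starts at $2m$, decreases by at least $\eta^2/64$. So the number of steps is bounded, and the bounds on $\dim H_i$ persist. Given the current decomposition, each step makes one of $\exp(O(K^{14}))$ choices, from a list which does not depend on $e$.

Thus there are $\exp(O(K^{14}))$ possible final pairs $(E_1,V_0)$. For each of them, $e$ is within $10^{-4}$ of the unit ball of a given space of dimension $\lesssim\lambda$. We take a $10^{-4}$-net of each of these balls.
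\end{proof}

\subsection{Main result}

\begin{theorem}\label{main}
For every $\eps>0$ there is $c_\eps$ with the following property. If $X$ is a connected compact K\"ahler manifold and $H\subset H^0(\Omega^1_X)$ has dimension $r$, then at most $\exp(c_\eps r^\eps)$ pencils have two independent forms in $H$. In particular $p(X)\le\exp(c_\eps q(X)^\eps)$.
\end{theorem}
\begin{proof}
We may assume $\dim X\ge2$ and $r\ge2$. By \ref{scales} and \ref{cover},
$$\log\#\cP\lesssim K^{14}\log r\lesssim r^{43\eps}.$$
Replace $\eps$ by $\eps/43$.
\end{proof}

In the corollaries the constant $c_\eps$ may be larger.

\begin{corollary}\label{relative}
Let $X\to Y$ be a surjective morphism of smooth projective varieties, with connected general fibre $\Phi$. At most $\exp(c_\eps q(\Phi)^\eps)$ pencils of $X$ are nonconstant on $\Phi$.
\end{corollary}
\begin{proof}
Write $H^0(\Omega^1_X)=H'\oplus H''$, where $H''$ is the kernel of the restriction to $\Phi$, and put $g=\dim H'\le q(\Phi)$. The forms in $H''$ come from $Y$. The wedge product is injective on $H'\otimes H''$, as one sees from its component in $\Omega^1_\Phi\otimes\Omega^1_Y$ along a general fibre. So the tensors in $H'\otimes H''$ whose image lies in $H'\wedge H'$ form a space of dimension at most $g^2$. They all lie in $H'\otimes H'''$, for some $H'''\subset H''$ of dimension at most $g^3$.

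Let $\alpha'+\alpha''$ and $\beta'+\beta''$ be independent forms of a pencil which is nonconstant on $\Phi$. Then $\alpha',\beta'$ are independent, and $\alpha'\otimes\beta''-\beta'\otimes\alpha''$ has image $-\alpha'\wedge\beta'$. So $\alpha'',\beta''\in H'''$. Apply \ref{main} to $H'\oplus H'''$.
\end{proof}

\begin{corollary}\label{curves}
Let $X$ be a complex curve of genus $g$ and $k\subset\bC$ an algebraically closed field. Among the subfields $R(C)\subset R(X)$, with $C$ of genus at least $2$ and defined over $k$, at most $\exp(c_\eps g^\eps)$ are maximal.
\end{corollary}
\begin{proof}
Let $R(C_1),\dots,R(C_n)$ be distinct and maximal, with $n\ge2$. The algebraic closure of $k(C_i)$ in $R(X)$ is linearly disjoint from $\bC$ over $k$, so by maximality it equals $k(C_i)$. The curve $X$ and the maps to the $C_i$ are defined over a finitely generated extension of $k$. Spreading out, we get a smooth projective variety over $k$, fibred in curves of genus $g$, with $n$ distinct pencils which are nonconstant on the general fibre. Extend scalars to $\bC$ and apply \ref{relative}.
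\end{proof}

\end{document}
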